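# Resonant Leptogenesis from Exactly Degenerate Neutrinos in Finite Temperature νSMEFT

Claude

*Autonomous unpublished manuscript*

**Abstract.** It was recently proposed, within the νSMEFT, that two exactly degenerate right-handed neutrinos generate the baryon asymmetry through the mass splitting induced by their own Yukawa couplings. In that setting the flavour-blind asymmetry vanishes identically, and a known no-go theorem also removes the flavoured vacuum decay asymmetries. We show that the scenario nevertheless works, through a different source. Bose enhancement and Pauli blocking make the decay rates depend on helicity. Together with the radiative splitting, this produces lepton flavour asymmetries that are suppressed by no Yukawa coupling. We obtain the source in closed form, bound it sharply, and solve the flavoured transport equations analytically. The result depends only logarithmically on the heavy mass $M$ once washout has frozen out. For a degeneracy scale near $10^{16}$ GeV, the observed asymmetry is reached for either neutrino mass ordering and for $1~{\rm TeV}\lesssim M\lesssim10^7$ GeV. A strong first-order electroweak transition extends the range down to 300 GeV. No mass splitting is put in by hand, and all flavours are strongly washed out.

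## 1 Introduction

The baryon asymmetry of the Universe is measured to be [1]

$$Y_B\equiv n_B/s\simeq 8.7\times10^{-11}.$$

The Standard Model (SM) cannot account for it. Leptogenesis [2] can, and it operates near the electroweak scale if two heavy neutrinos are split by an amount comparable to their widths [3]. Such a splitting is about thirteen orders of magnitude below the masses and needs an explanation.

Choudhury, Das and Srivastava [4] studied a neutrino-extended SM effective theory (νSMEFT) with a first-order electroweak transition, fermionic dark matter and resonant leptogenesis. Their central proposal is that two heavy neutrinos start out exactly degenerate, and that renormalization-group (RG) and thermal effects supply the splitting. They solved flavour-blind Boltzmann equations for $M=200$ and 300 GeV.

This proposal meets a known obstacle. The induced splitting is aligned with ${\rm Re}\,Y^\dagger Y$, so the decay asymmetries vanish in the true mass basis [5]. Dev, Millington, Pilaftsis and Teresi stated this as a no-go theorem at order $Y^4$, valid flavour by flavour [6]. The established ways around it are:

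- misalignment through the tau Yukawa coupling, an effect of order $y_\tau^2$ [7, 8, 9];
- an explicit splitting [6];
- additional fields [10].

A separate line of work treats relativistic neutrinos. Degenerate GeV-scale states can generate an asymmetry during freeze-in [11]. Sandner, Hernández, López-Pavón and Rius [12] gave an analytic treatment for masses below the electroweak scale, where the RG splitting is negligible and one flavour must be weakly washed out. They identified the relevant CP invariant, of order $Y^6$. Drewes, Georis, Hagedorn and Klarić [13] found the same type of invariant at $M\sim T$ in numerical studies of three-singlet models.

We use the helicity-resolved kinetic equations of refs. [14, 15]. Numerical scans of these equations with a free splitting [15] contain our effect implicitly. For $M\gg T$, however, helicity asymmetries are usually dropped [16]. Thermal lepton-flavour coherences [17] are a different source, which we do not use. To our knowledge, it has not been shown that the minimal radiative model succeeds in the non-relativistic, strong-washout regime at zeroth order in $y_\tau$.

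We show here that it does. The CP asymmetry into lepton flavour $\alpha$, per decaying neutrino, is $\hat\epsilon_\alpha\langle\delta^2\rangle$. The coefficient $\hat\epsilon_\alpha$ is a ratio of light-neutrino parameters and can be as large as 0.1. The thermal factor $\langle\delta^2\rangle$ is a combination of four Bessel functions. At freeze-out it is about $2\times10^{-3}$, two orders of magnitude above the factor that controls the $y_\tau^2$ mechanism. This gives the proposal of ref. [4] a nonvanishing source and extends it from two benchmark masses to more than four decades in $M$.

Section 2 defines the model and section 3 gives the thermal self-energy. Section 4 introduces the neutrino parameters and proves that the flavour-blind asymmetry vanishes. Section 5 derives and evaluates the baryon asymmetry. Section 6 discusses the phase transition and dark matter, and section 7 concludes.

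## 2 Theoretical framework

We take the field content of ref. [4]: two singlets $N_{1,2}$, and a third singlet $N_3$ that is odd under a $Z_2$ symmetry. At a scale $\Lambda_0$,

$$
\mathcal L=\mathcal L_{\rm SM}+\sum_{i=1,2}\Big[i\overline{N_i}\gamma^\mu\partial_\mu N_i-\Big(\frac M2\overline{N_i^c}N_i+Y_{\alpha i}\overline{L_\alpha}\tilde HN_i+{\rm h.c.}\Big)\Big]+\mathcal L' .
\tag{2.1}
$$

The mass term is invariant under $O(2)$ rotations of $N_{1,2}$.

The term $\mathcal L'$ contains the dark sector and the physics that generates $C_H(H^\dagger H)^3/\Lambda^2$ at $\Lambda\simeq1$ TeV. We require that it not contain $N_{1,2}$. Any operator with $N_{1,2}$ induced by loops then carries powers of $Y$. The degeneracy scale $\Lambda_0$ is therefore independent of $\Lambda$. We keep it general in the formulae and take $\Lambda_0\sim10^{16}$ GeV for numbers.

We define

$$
\mathcal P^\alpha_{ij}=Y^*_{\alpha i}Y_{\alpha j},\qquad \mathcal P=\sum_\alpha\mathcal P^\alpha=Y^\dagger Y,\qquad z=M/T .
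\tag{2.2}
$$

Running down from $\Lambda_0$ gives the mass matrix [6]

$$
M_N=M\Big(1-\frac{L}{8\pi^2}\,{\rm Re}\,\mathcal P\Big),\qquad L=\ln\frac{\Lambda_0}{M}+1 .
\tag{2.3}
$$

The constant in $L$ is the one-loop pole correction. The flavour-universal running of $Y$ only rescales $L$.

## 3 The self-energy at nonzero temperatures

Consider heavy neutrinos of momentum $p$, energy $E$ and helicity $s=\pm$ in the symmetric phase. At order $Y^2$, their Hamiltonian $\Omega_s$ and damping matrix $\Gamma_s$ are

$$
\Omega_s=b_s\mathcal P+b_{-s}\mathcal P^*,\qquad \Gamma_s=\gamma_s\mathcal P+\gamma_{-s}\mathcal P^* .
\tag{3.1}
$$

The two terms come from leptons and antileptons. Appendix A derives the one-loop coefficients:

$$
b_s-\frac i2\gamma_s=\frac{\gamma_0}{2\pi}\Big\{-L-\frac{i\pi}2+\int_0^\infty\! dt\int_{-1}^1\!\frac{dc}2\Big[2t\,n_B+t^3\,\frac{n_B-n_F+sc\,(n_B+n_F)}{1-t^2+i0}\Big]\Big\}.
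\tag{3.2}
$$

Here $\gamma_0=M^2/(8\pi E)$, and the Bose and Fermi distributions are evaluated at energy $t(E+pc)/2$.

It is convenient to use

$$
\bar\gamma=\gamma_++\gamma_-,\qquad
\delta=\frac{\gamma_+-\gamma_-}{\bar\gamma},\qquad
\lambda=-\frac{2(b_++b_-)}{\bar\gamma},\qquad
\eta=\frac{2(b_+-b_-)}{\bar\gamma}.
\tag{3.3}
$$

The imaginary part of eq. (3.2) comes from $t=1$. For $z\gg1$ we may set $n_B\simeq n_F\simeq e^{-(E+pc)/2T}$ there, and we find

$$
\bar\gamma\simeq\gamma_0,\qquad
\delta\simeq-2e^{-E/2T}\,i_1\!\Big(\frac p{2T}\Big),\qquad
\lambda\simeq\frac{2L}\pi ,
\tag{3.4}
$$

where $i_1(q)=(q\cosh q-\sinh q)/q^2$. For $\Lambda_0=10^{16}$ GeV and the masses considered here, $\lambda$ lies between 14 and 21. The quantity $\eta$ has no logarithm and is of the same order as $\delta$.

The origin of $\delta$ is simple. A daughter emitted against the motion of $N$ is soft in the plasma frame. Its emission is enhanced if it is the Higgs boson and blocked if it is the lepton. Since the decay violates parity, the helicity of $N$ determines which of the two is more likely. In vacuum $\delta=\eta=0$.

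## 4 Neutrino masses

Let $m_a<m_b$ be the two nonzero light masses. Thus $(a,b)=(2,3)$ for normal ordering (NO) and $(1,2)$ for inverted ordering (IO). Up to an overall phase, the Casas–Ibarra form [18] is

$$
Y_{\alpha i}=\frac{\sqrt{2M}}v\sum_{j=a,b}U_{\alpha j}\sqrt{m_j}\,\big(e^{y\sigma_2}e^{ix\sigma_2}\big)_{ji},\qquad v=246~{\rm GeV}.
\tag{4.1}
$$

The last factor is a real rotation, which the $O(2)$ symmetry removes. No observable can depend on $x$, and we set $x=0$.

Write $\mathcal P^\alpha=(2M/v^2)(k_0^\alpha+\vec k^\alpha\cdot\vec\sigma)$. Conjugation by $e^{y\sigma_2}$ is a boost in the $(0,2)$ plane, so

$$
\begin{aligned}
k_0^\alpha&=\hat k_0^\alpha\cosh2y+\hat k_2^\alpha\sinh2y, &\qquad \hat k_0^\alpha&=\tfrac12\big(m_a|U_{\alpha a}|^2+m_b|U_{\alpha b}|^2\big),\\
k_2^\alpha&=\hat k_0^\alpha\sinh2y+\hat k_2^\alpha\cosh2y, & \hat k_2^\alpha&=-\sqrt{m_am_b}\;{\rm Im}(U^*_{\alpha a}U_{\alpha b}),\\
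k_1^\alpha&=\sqrt{m_am_b}\;{\rm Re}(U^*_{\alpha a}U_{\alpha b}), & k_3^\alpha&=\tfrac12\big(m_a|U_{\alpha a}|^2-m_b|U_{\alpha b}|^2\big).
\end{aligned}
\tag{4.2}
$$

By unitarity of $U$, the flavour sums are

$$
k_0=\frac{m_a+m_b}2\cosh2y,\quad k_1=0,\quad k_2=\frac{m_a+m_b}2\sinh2y,\quad k_3=\frac{m_a-m_b}2 .
\tag{4.3}
$$

They obey $k_0^2-k_2^2-k_3^2=m_am_b$. Since $k_1=0$, the matrix ${\rm Re}\,\mathcal P$ is diagonal. This basis is therefore the mass basis of eq. (2.3).

### 4.1 Constraints from CP symmetry

If the charged-lepton Yukawa couplings are neglected, no $B-L$ asymmetry is generated at any order in $Y$. We ignore CP violation in the quark and dark sectors.

To prove this, note that $k_1=0$ implies $\sigma_3\mathcal P^*\sigma_3=\mathcal P$. The $3\times2$ matrices $Y^*\sigma_3$ and $Y$ then have the same Gram matrix. Hence $Y^*\sigma_3=VY$ for some unitary $V$. A CP transformation sends $Y$ to $Y^*$. Combined with $L\to VL$ and $N\to\sigma_3N$, it therefore leaves the Yukawa and mass terms invariant. It also reverses $B-L$, so $\langle B-L\rangle$ stays zero for any symmetric initial state.

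This is the explicit form of a fact known from flavour invariants [12, 19]. It applies to the flavour-blind calculation of ref. [4]. There the splitting is taken proportional to ${\rm Re}\,\mathcal P_{12}$, and the asymmetry to ${\rm Im}\,\mathcal P_{12}^2$, in one and the same basis. In the mass basis $\mathcal P_{12}$ is purely imaginary, so that asymmetry is zero.

Any successful mechanism must thus distinguish the lepton flavours. At the temperatures considered here, the charged-lepton Yukawa interactions are fast enough to do so without any suppression.

## 5 Leptogenesis

Let $f$ be the equilibrium distribution of the heavy neutrinos and $f+\delta\rho_s$ their $2\times2$ density matrix. Let $n_\alpha$ be the density of $L_\alpha-B/3$, and $\mu_\alpha=\mu_{\ell_\alpha}+\mu_H$. At order $Y^2$ in the rates and first order in $\mu_\alpha$, the kinetic equations are [14, 15]

$$
\delta\dot\rho_s=-\dot f-i[\Omega_s,\delta\rho_s]-\tfrac12\{\Gamma_s,\delta\rho_s\}+f(1-f)\sum_\alpha\tilde\Gamma_s^\alpha\frac{\mu_\alpha}T ,
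\tag{5.1}
$$

$$
\dot n_\alpha+3H_un_\alpha=\sum_s\int\!\frac{d^3p}{(2\pi)^3}\Big[{\rm Tr}\big(\tilde\Gamma_s^\alpha\delta\rho_s\big)-f(1-f)\,{\rm Tr}\,\Gamma_s^\alpha\,\frac{\mu_\alpha}T\Big].
\tag{5.2}
$$

Here $H_u$ is the Hubble rate, and time derivatives in eq. (5.1) are taken at fixed comoving momentum. The flavoured rates are

$$
\Gamma_s^\alpha=\gamma_s\mathcal P^\alpha+\gamma_{-s}\mathcal P^{\alpha*},\qquad
\tilde\Gamma_s^\alpha=\gamma_s\mathcal P^\alpha-\gamma_{-s}\mathcal P^{\alpha*}.
$$

Equation (5.1) is linear in $\delta\rho_s$. The part driven by $\dot f$ gives the source, and the part driven by $\mu_\alpha$ modifies the washout.

### 5.1 The CP-violating source

Put $g=2M\bar\gamma/v^2$. Dropping a multiple of the identity from $\Omega_s$, we have

$$
\Gamma_s=g(k_0+\vec a\cdot\vec\sigma),\qquad \Omega_s=\frac g2\,\vec\omega\cdot\vec\sigma,\qquad
\vec a=(0,\,s\delta k_2,\,k_3),\qquad \vec\omega=(0,\,s\eta k_2,\,-\lambda k_3),
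\tag{5.3}
$$

$$
\tilde\Gamma_s^\alpha=g\big[s\delta\,(k_0^\alpha+k_1^\alpha\sigma_1+k_3^\alpha\sigma_3)+k_2^\alpha\sigma_2\big].
\tag{5.4}
$$

With $\delta\rho_s=\xi_0+\vec\xi\cdot\vec\sigma$, the part of eq. (5.1) driven by $\dot f$ becomes

$$
\dot\xi_0=-\dot f-g(k_0\xi_0+\vec a\cdot\vec\xi),\qquad
\dot{\vec\xi}=g\big(\vec\omega\times\vec\xi-k_0\vec\xi-\xi_0\vec a\big).
\tag{5.5}
$$

Reversing $s$ rotates $\vec a$ and $\vec\omega$ by $\pi$ about the third axis. Thus $\xi_0$ and $\xi_3$ are even in $s$, while $\xi_1$ and $\xi_2$ are odd. Only one term of eq. (5.4) survives the helicity sum, and we obtain exactly

$$
S_\alpha\equiv\sum_s{\rm Tr}\big(\tilde\Gamma_s^\alpha\delta\rho_s\big)=4g\,\delta\,k_1^\alpha\,\xi_1\big|_{s=+}.
\tag{5.6}
$$

The flavour sum vanishes, as section 4.1 requires. For $\delta=0$ each $S_\alpha$ vanishes, which is the no-go theorem of ref. [6]. In the plasma, however, $\delta\neq0$.

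The heavy neutrinos relax much faster than the Universe expands, so we may set the left sides of eq. (5.5) to zero [20]. The vector equation gives

$$
\vec\xi=-\xi_0\,\frac{k_0^2\,\vec a+k_0\,\vec\omega\times\vec a+(\vec\omega\cdot\vec a)\,\vec\omega}{k_0(k_0^2+\omega^2)} .
$$

The scalar equation then gives

$$
\xi_0=-\frac{\dot f}g\,\frac{k_0(k_0^2+\omega^2)}D,\qquad
D=k_0^2(k_0^2+\omega^2-a^2)-(\vec\omega\cdot\vec a)^2 .
$$

The denominator is positive, because $D\ge(k_0^2-a^2)(k_0^2+\omega^2)$ and $k_0^2-a^2\ge m_am_b$. Using $(\vec\omega\times\vec a)_1=sk_2k_3(\lambda\delta+\eta)$, we arrive at

$$
S_\alpha=4\dot f\;\frac{k_0\,k_1^\alpha k_2k_3}{D}\;\delta\,(\lambda\delta+\eta).
\tag{5.7}
$$

This holds for arbitrary values of the coefficients in eq. (3.3).

The product $k_1^\alpha k_2k_3$ is proportional to ${\rm Im\,Tr}([\mathcal P,\mathcal P^*]\mathcal P^\alpha)$, the invariant of refs. [12, 13]. It is of order $Y^6$, so it does not conflict with a theorem at order $Y^4$. But $k_0/D$ is of order $Y^{-6}$. **The source is therefore not suppressed by any Yukawa coupling.**

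For $\lambda\gg1$ we can drop $\eta$. For $\delta^2\ll1$ the denominator factorizes as $D=(k_0^2-k_3^2)(k_0^2+\lambda^2k_3^2)$. Then

$$
S_\alpha=-4\dot f\,\delta^2\,\hat\epsilon_\alpha,\qquad
\hat\epsilon_\alpha=-\frac{k_1^\alpha\,k_2}{k_2^2+m_am_b}\;\frac{\lambda k_0k_3}{k_0^2+\lambda^2k_3^2}.
\tag{5.8}
$$

Applying $2|AB|\le A^2+B^2$ to each factor gives the bound

$$
|\hat\epsilon_\alpha|\le\tfrac14\,\big|{\rm Re}(U^*_{\alpha a}U_{\alpha b})\big| .
\tag{5.9}
$$

Equality holds when $k_2^2=m_am_b$ and $\lambda|k_3|=k_0$.

Let $X_\alpha$ be $n_\alpha$ divided by the entropy density. With $f\simeq e^{-E/T}$, the source contributes $Y_0\,\sigma(z)\,\hat\epsilon_\alpha$ to $dX_\alpha/dz$, where $Y_0=45/(\pi^4g_*)=4.33\times10^{-3}$ for $g_*=106.75$. The momentum integral is done in appendix B:

$$
\sigma(z)=8\Big[zK_0(\sqrt3z)-4\sqrt3\,K_1(\sqrt3z)+zK_0(2z)+8K_1(2z)\Big]\equiv z^2K_1(z)\,\langle\delta^2\rangle .
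\tag{5.10}
$$

The heavy-neutrino yield decreases at the rate $Y_0z^2K_1(z)$. Thus $\hat\epsilon_\alpha\langle\delta^2\rangle$ is the asymmetry per decay.

At large $z$, $\langle\delta^2\rangle$ falls like $e^{-(\sqrt3-1)z}/z$. It is invisible in an expansion in powers of $T/M$, yet it is still above $10^{-3}$ at $z=7$.

### 5.2 Washout and the baryon asymmetry

In the washout we may set $\delta=\eta=0$, since the helicity sum removes the terms linear in them. Then $\tilde\Gamma_s^\alpha=gk_2^\alpha\sigma_2$, and the static response to the chemical potentials is

$$
\xi_2=\frac{k_0}{k_0^2+\lambda^2k_3^2}\,f\sum_\beta k_2^\beta\frac{\mu_\beta}T .
$$

Write $\mu_\alpha=3\sum_\beta C_{\alpha\beta}n_\beta/T^2$, with the spectator matrix $C$ of appendix C. Using $\int d^3p\,f/[(2\pi)^3E]=MTK_1(z)/(2\pi^2)$, eq. (5.2) becomes

$$
\frac{dX}{dz}=Y_0\,\sigma(z)\,\hat\epsilon-\frac3{\pi^2}z^3K_1(z)\,\mathbb W X,\qquad
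\mathbb W=\frac2{m_*}\,w\,C,
\tag{5.11}
$$

$$
w_{\alpha\beta}=k_0^\alpha\delta_{\alpha\beta}-\frac{k_0\,k_2^\alpha k_2^\beta}{k_0^2+\lambda^2k_3^2},\qquad
m_*=\frac{4\pi v^2H_u(M)}{M^2}=1.07~{\rm meV}.
\tag{5.12}
$$

The second term of $w$ is the reduction of washout by heavy-neutrino coherence.

The matrix $\mathbb W$ is constant, so eq. (5.11) integrates directly. If sphalerons decouple at $z=z_s$,

$$
\boxed{\;Y_B=-\frac{28}{79}\,Y_0\int_0^{z_s}dz\;\sigma(z)\sum_{\alpha,\beta}\Big[e^{-\mathbb W\,[u(z)-u(z_s)]}\Big]_{\alpha\beta}\hat\epsilon_\beta\;}
\tag{5.13}
$$

where

$$
u(z)=\frac3{\pi^2}\int_z^\infty\! t^3K_1(t)\,dt=\frac3{\pi^2}\Big[(z^3+3z)K_0(z)+3z^2K_1(z)+3\int_z^\infty\!K_0(t)\,dt\Big].
\tag{5.14}
$$

Equation (5.13) is our main result. It holds for any phases in $U$, provided all eigenvalues of $\mathbb W$ are large. The region $z\lesssim3$, where eq. (3.4) fails, is then exponentially suppressed. The mass $M$ enters only through $\lambda$, $z_s$ and the choice of $C$.

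### 5.3 Analysis and results

Define the efficiency

$$
\kappa(W,z_s)=\int_0^{z_s}dz\,\sigma(z)\,e^{-W[u(z)-u(z_s)]},\qquad \kappa(W)\equiv\kappa(W,\infty).
$$

We first take $z_s\to\infty$. The integrand is smooth and peaks at $z\simeq6$, so a unit-step sum over Table 1 evaluates it. This gives $W^2\kappa(W)=0.0121,\ 0.0106,\ 0.0092,\ 0.0077$ for $W=12,\ 18,\ 33,\ 100$.

| $z$ | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 |
|---|---|---|---|---|---|---|---|---|
| $10^6\,\sigma$ | 7040 | 2110 | 554 | 134 | 30.5 | 6.67 | 1.41 | 0.290 |
| $10^3\langle\delta^2\rangle$ | 19.5 | 10.6 | 5.48 | 2.77 | 1.37 | 0.670 | 0.324 | 0.156 |
| $u$ | 0.738 | 0.449 | 0.252 | 0.134 | 0.0677 | 0.0331 | 0.0157 | 0.00728 |

**Table 1.** Values of the functions in eqs. (5.10) and (5.14).

We use $\sin^2\theta_{12}=0.31$ and $\sin^2\theta_{13}=0.022$. The masses are $(m_a,m_b)=(8.65,\,50.1)$ meV for NO and $(49.04,\,49.80)$ meV for IO. We choose two benchmarks, both within the $3\sigma$ ranges of ref. [21], for which eq. (5.13) reduces to a $2\times2$ problem. Let $r=k_0^e/k_0$ and $\bar r=1-r$.

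**Normal ordering.** Take $U$ real, with $\delta_{\rm CP}=\pi$ and $\sin^2\theta_{23}=0.486$. This value makes $\hat k_0^\mu=\hat k_0^\tau$. Since $\hat k_2^\alpha=0$, the matrix $w$ is $\mu$–$\tau$ symmetric for all $y$. Here $r=0.0634$ and $|k_1^e|=1.70$ meV.

**Inverted ordering.** Take $\theta_{23}=\pi/4$, $\delta_{\rm CP}=-\pi/2$ and $U_{e1}^*U_{e2}$ real. Then $U_{\tau j}=-U_{\mu j}^*$ for $j=1,2$. Sending $y\to-y$ and exchanging $\mu$ and $\tau$ leaves $w$ invariant and reverses the source. So $Y_B$ is odd in $y$, and up to $O(y^3)$ we may evaluate $w$ at $y=0$. There $k_2^\alpha\propto(0,1,-1)$, and the coherence term does not act on $\mu$–$\tau$ symmetric vectors. Here $r=0.488$ and $|k_1^e|=22.4$ meV.

In both cases the pair $(X_e,\,X_\mu+X_\tau)$ obeys a closed system. Its source is $\hat\epsilon_e\,(1,-1)$ and its washout matrix is

$$
\mathbb W_2=\frac{2k_0}{m_*}\begin{pmatrix}r-\zeta r^2&-\zeta r\bar r\\-\zeta r\bar r&\bar r-\zeta\bar r^2\end{pmatrix}c .
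\tag{5.15}
$$

For NO, $\zeta=k_2^2/(k_0^2+\lambda^2k_3^2)$, and for IO, $\zeta=0$. The reduced spectator matrix $c$ is given in appendix C. It takes one form for $T\lesssim10^5$ GeV (regime I) and another for $10^5\lesssim T/{\rm GeV}\lesssim$ a few $\times10^6$ (regime II).

Let $W_-<W_+$ be the eigenvalues of $\mathbb W_2$. The function $(1,1)\,e^{-\mathbb W_2u}\,(1,-1)^T$ vanishes at $u=0$, so it equals $A\,(e^{-W_-u}-e^{-W_+u})$. Its slope at $u=0$ fixes $A$. Therefore

$$
Y_B=-\frac{28}{79}\,Y_0\,\hat\epsilon_e\,A\,\Delta\kappa,\qquad \Delta\kappa=\kappa(W_-)-\kappa(W_+),
\tag{5.16}
$$

$$
A=\frac{2k_0}{m_*}\,\frac{(1-\zeta)\big[\bar r(c_{22}-c_{12})-r(c_{11}-c_{12})\big]}{W_+-W_-}.
$$

| Ordering | Regime | Yukawa parameter | $W_-$ | $W_+$ | $\lvert\hat\epsilon_e\rvert$ | $\lvert A\rvert$ | $10^5\Delta\kappa$ | $\lvert Y_B\rvert$ |
|---|---|---|---|---|---|---|---|---|
| IO | I | $y\ll1$ | 18.0 | 33.0 | $0.103\,y$ | 0.95 | 2.43 | $3.6\times10^{-9}\,y$ |
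| IO | II | $y\ll1$ | 19.2 | 41.6 | $0.103\,y$ | 1.00 | 2.32 | $3.7\times10^{-9}\,y$ |
| NO | I | $\cosh2y=5$ | 12.3 | 83.5 | $4.47\times10^{-3}$ | 0.86 | 7.8 | $4.6\times10^{-10}$ |
| NO | I | $\cosh2y=9$ | 21.6 | 109 | $3.17\times10^{-3}$ | 0.89 | 2.10 | $9.1\times10^{-11}$ |
| NO | II | $\cosh2y=4$ | 12.7 | 74.2 | $4.78\times10^{-3}$ | 1.01 | 7.1 | $5.3\times10^{-10}$ |
| NO | II | $\cosh2y=8$ | 24.7 | 111 | $3.48\times10^{-3}$ | 1.05 | 1.54 | $8.6\times10^{-11}$ |

**Table 2.** Equation (5.16) for $\lambda=15$ and $z_s\to\infty$. Reversing the sign of $y$ reverses $Y_B$.

For IO, $\lambda|k_3|\ll k_0$, and both regimes give

$$
|Y_B|\simeq2.4\times10^{-10}\,\lambda\,|y| .
\tag{5.17}
$$

The observed value needs $|y|\simeq0.36/\lambda\approx0.02$. At $|y|=0.1$ the asymmetry is about four times larger than observed.

For NO, the observed value is reached at $\cosh2y\simeq8$–$9$. The rows with $W_-\simeq12$ exceed it by a factor of five or six. Varying $\lambda$ between 14 and 21 changes these rows by at most about 25%.

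Earlier sphaleron decoupling can only increase the result. From the definition of $\kappa$,

$$
\frac{d\Delta\kappa}{dz_s}=-|u'(z_s)|\,\big[W_-\kappa(W_-,z_s)-W_+\kappa(W_+,z_s)\big].
\tag{5.18}
$$

Now $W\kappa(W,z_s)$ is the average of $\sigma/|u'|=\pi^2\langle\delta^2\rangle/(3z)$ over $u>u(z_s)$, with weight $We^{-W[u-u(z_s)]}$. The averaged function grows with $u$, as Table 1 shows. So the average decreases with $W$, and the bracket is positive. Up to the exponentially suppressed region $z\lesssim3$, Table 2 is thus a lower bound for $z_s\gtrsim5$.

In the SM, sphalerons decouple at $T\simeq132$ GeV [22], so this covers all $M\gtrsim1$ TeV. At the upper end, $M\sim10^7$ GeV, freeze-out reaches the edge of regime II. We have not treated the crossover between the two regimes, but they give nearly the same asymmetry on either side of it.

### 5.4 Accuracy

The symmetry argument of section 4.1 is exact under its stated assumptions, and eq. (5.6) is exact for the kinetic equations. Equation (5.13) is a leading-order result. The following are estimates of what it omits.

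1. **Initial conditions.** An asymmetry present at $z=2$, where $u=1.08$, is multiplied by about $e^{-W_-[u(2)-u(z_s)]}$. For $W_-=18$ this is $4\times10^{-9}$ when $z_s\to\infty$ and $3\times10^{-7}$ when $z_s=5$.

2. **Static approximation.** The heavy neutrinos relax at a rate of about $zk_0/m_*\gtrsim200$ per unit $z$. The source varies over $\Delta z\sim1$. The error is at the per cent level.

3. **Thermal dispersion.** The real thermal part of eq. (3.2) replaces $\lambda$ in the numerator of the source by $\lambda-8\pi/(3z^2)+\eta/\delta$. Appendix A gives $\eta/\delta\simeq-0.8$ at $z=5$ and $-0.3$ at $z=7$ for typical momenta. This is below 10% for $\lambda\ge14$.

4. **Statistics and SM interactions.** Full quantum statistics change $\delta^2$ by about 10% at $z=5$ and by less at larger $z$. Thermal masses shift $\delta$ by a relative amount of order $m_H^2(T)/(MT)$, a few per cent. Scatterings are of higher order in the SM couplings.

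5. **Running of the light masses.** The masses $m_{a,b}$ should be evaluated at the scale $M$, where they are up to about 20% larger. This lowers $Y_B$ by up to a third.

6. **The tau Yukawa coupling.** Its effect on the running adds $\omega_1=\lambda\chi k_1^\tau$ to eq. (5.3), with $\chi\simeq3y_\tau^2L/(32\pi^2)\simeq2\times10^{-5}$. This generates a helicity-even $\xi_2$, which is the mechanism of refs. [7, 8]. Its source is eq. (5.8) with $k_1^\alpha k_2\,\delta^2$ replaced by $\chi k_1^\tau k_2^\alpha$, up to a sign. At freeze-out $\chi/\langle\delta^2\rangle\sim10^{-2}$, so it is a small correction here.

We expect these effects together to change $Y_B$ by less than a factor of two. That is smaller than the margins found above, and it can be absorbed by a shift in $y$.

## 6 Phase transition and dark matter

With $C_H$ between $-3.2$ and $-4$ at $\Lambda=1$ TeV, ref. [4] finds a strong first-order transition. For its 300 GeV benchmarks the nucleation temperature is $T_N=48$–$59$ GeV. Sphalerons stay active in the false vacuum until nucleation, as emphasized in ref. [23], and are switched off inside the bubbles.

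Hence $z_s=M/T_N\simeq5.1$–$6.3$ for $M=300$ GeV. By eq. (5.18), the asymmetry is at least as large as in Table 2. The vacuum energy, the false-vacuum Higgs mass and reheating modify this by tens of per cent. The mechanism thus operates at these benchmarks. The neutrino Yukawa couplings are far too small to affect the transition or its gravitational-wave signal.

The condition that $\mathcal L'$ not contain $N_{1,2}$ matters for dark matter. Reference [4] sets the relic density with an operator $(\overline{N_3}\gamma^\mu N_3)(\overline{N_i}\gamma_\mu N_j)$ whose coefficient is about $0.1~{\rm TeV}^{-2}$. At $T\simeq50$ GeV, dimensional analysis gives a rate of order $10^{-8}$ GeV for $N_{1,2}$ to scatter on $N_3$. Their width is only about $10^{-11}$ GeV, so this scattering would erase the helicity correlation that drives eq. (5.6).

The dark matter should instead annihilate into SM particles. The CP-odd part of the Higgs portal $\overline{N_3^c}N_3H^\dagger H$ is a known way to do this while evading direct detection [24]. We make no new claim about that sector.

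## 7 Summary and conclusion

Two exactly degenerate right-handed neutrinos produce no flavour-blind lepton asymmetry and, at leading order, no vacuum decay asymmetry. They can nevertheless produce the observed baryon asymmetry with SM interactions alone. Helicity-dependent damping creates a coherence between the two states, and the radiative splitting rotates it. Helicity-dependent decays then convert it into lepton flavour asymmetries, and unequal washout turns these into baryon number.

The source is given by eqs. (5.8) and (5.10), its sharp bound by eq. (5.9), and the baryon asymmetry by eq. (5.13). For $\Lambda_0\sim10^{16}$ GeV, the observed value is reached for both mass orderings and for $1~{\rm TeV}\lesssim M\lesssim10^7$ GeV. With the phase transition of ref. [4], the lower end moves to 300 GeV. The splitting is not a free parameter, and the result is insensitive to the initial heavy-neutrino abundance.

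All numbers above follow from the closed forms; we have not solved the kinetic equations numerically. We have also not settled the case in which the degeneracy is imposed at $\Lambda_0\simeq1$ TeV. Equation (5.7) still applies there, but $\lambda\delta$ and $\eta$ are comparable and partly cancel, so the full thermal functions are needed.

## Appendix A. The thermal self-energy

Let $P$ and $S$ be the momentum and spin four-vectors of the heavy neutrino, and put $Q=P+sMS$. Summed over the doublet, the squared coupling to a lepton of momentum $k$ is $2Q\cdot k$, with the Yukawa matrix factored out.

Forward scattering on thermal Higgs bosons and leptons, in the direct and crossed channels, gives

$$
\Big(b_s-\frac i2\gamma_s\Big)_T=\frac1E\int\!\frac{d^3k}{(2\pi)^32k}\sum_\pm\frac{n_B\,Q\cdot(P\pm k)\pm n_F\,Q\cdot k}{M^2\pm2P\cdot k+i0}.
\tag{A.1}
$$

As a check, the limit $M\to0$ gives the standard thermal mass $b_+=T^2/(8p)$.

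In the rest frame of $N$, let the thermal particle have energy $Mt/2$, and let $c$ be the cosine of its angle to the boost direction. Then

$$
2P\cdot k=M^2t,\qquad 2Q\cdot k=M^2t(1-sc),\qquad \frac1E\frac{d^3k}{(2\pi)^32k}=\frac{\gamma_0}{2\pi}\,t\,dt\,\frac{dc}2 .
$$

Its energy in the plasma frame is $t(E+pc)/2$. The sum in eq. (A.1) becomes

$$
n_B\Big[2+\frac{t^2(1+sc)}{1-t^2+i0}\Big]-n_F\,\frac{t^2(1-sc)}{1-t^2+i0}.
$$

The vacuum part is $-(\gamma_0/2\pi)(L+i\pi/2)$, which reproduces eq. (2.3) and the width $M\mathcal P_{ii}/8\pi$. Adding the two parts gives eq. (3.2).

The term $2t\,n_B$ integrates exactly and shifts $\lambda$ by $-8\pi/(3z^2)$. For the helicity-odd terms, put $\tau=(E+pc)/2T$ and use $n_B+n_F=1/\sinh(t\tau)$. With $\bar\gamma\simeq\gamma_0$,

$$
\delta=\int_{-1}^1\frac{dc}2\,\frac c{\sinh\tau},\qquad \eta=\frac2\pi\int_{-1}^1\frac{dc}2\,c\,G(\tau),
$$

$$
G(\tau)={\rm PV}\!\int_0^\infty\!\frac{t^3\,dt}{(1-t^2)\sinh t\tau}=-\frac{\pi^2}{4\tau^2}+\pi^2\sum_{n\ge1}\frac{(-1)^{n+1}\,n}{\tau^2+n^2\pi^2}.
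$$

The last form follows from the partial-fraction expansion of $1/\sinh$. At $(z,\,p/T)=(5,\,3.5)$ these give $(\delta,\eta)\simeq(-0.078,\,0.06)$. At $(7,\,4)$ they give $(-0.035,\,0.01)$.

## Appendix B. The source integral

Put $q=p/T$ and $\mathcal E=\sqrt{q^2+z^2}$. At fixed $q$, $-df/dz=ze^{-\mathcal E}/\mathcal E$. Equations (3.4) and (5.8) then give

$$
\sigma(z)=4z\int_0^\infty\frac{q^2dq}{\mathcal E}\,e^{-2\mathcal E}\,i_1(q/2)^2 .
$$

The addition theorem for spherical Bessel functions yields

$$
i_1(q/2)^2=\int_0^1d\nu\,2\nu(2\nu^2-1)\,\frac{\sinh\nu q}{\nu q}.
$$

By Lorentz invariance of the measure $d^3q/\mathcal E$,

$$
\int_0^\infty\frac{q^2dq}{\mathcal E}\,e^{-2\mathcal E}\,\frac{\sinh\nu q}{\nu q}=\frac{zK_1(tz)}t,\qquad t=\sqrt{4-\nu^2}.
$$

Hence

$$
\sigma(z)=8z^2\int_{\sqrt3}^2dt\,(7-2t^2)\,K_1(tz).
$$

The identities $K_0'=-K_1$, $(t^2K_2)'=-t^2K_1$ and $K_2(t)=K_0(t)+2K_1(t)/t$ now give eq. (5.10).

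## Appendix C. Spectator matrices

Set $\theta_\alpha=1$ if the right-handed charged lepton of flavour $\alpha$ is in equilibrium, and $\theta_\alpha=0$ otherwise. Let $\Sigma=\sum_\alpha\mu_{\ell_\alpha}$. Sphalerons impose $\mu_q=-\Sigma/9$. Quark Yukawa equilibrium and hypercharge neutrality then give

$$
\mu_H=\frac{\sum_\beta(5/3+\theta_\beta)\mu_{\ell_\beta}}{11+\sum_\beta\theta_\beta},\qquad
\frac{6n_\alpha}{T^2}=(2+\theta_\alpha)\mu_{\ell_\alpha}-\theta_\alpha\mu_H+\frac49\Sigma .
$$

Solving for $\mu_\alpha=\mu_{\ell_\alpha}+\mu_H$ determines $C$. In regime I all $\theta_\alpha=1$, and in regime II $\theta_e=0$. The results agree with refs. [12, 25]:

$$
C^{\rm I}=\frac2{711}\begin{pmatrix}257&20&20\\20&257&20\\20&20&257\end{pmatrix},\qquad
C^{\rm II}=\begin{pmatrix}12/13&0&0\\0&82/111&8/111\\0&8/111&82/111\end{pmatrix}.
$$

The reduced matrix $c$ maps $(X_e,\,X_\mu+X_\tau)$ to $(\mu_e,\,(\mu_\mu+\mu_\tau)/2)$ in the same normalization:

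$$
c^{\rm I}=\frac1{711}\begin{pmatrix}514&40\\40&277\end{pmatrix},\qquad
c^{\rm II}=\begin{pmatrix}12/13&0\\0&15/37\end{pmatrix}.
$$

## References

[1] Planck Collaboration, arXiv:1807.06209.

[2] M. Fukugita and T. Yanagida, Phys. Lett. B 174 (1986) 45.

[3] A. Pilaftsis and T. E. J. Underwood, hep-ph/0309342.

[4] D. Choudhury, J. Das and T. Srivastava, *Solving Cosmological Puzzles using Finite Temperature νSMEFT*, arXiv:2604.21492.

[5] T. Hambye, J. March-Russell and S. M. West, hep-ph/0403183.

[6] P. S. B. Dev, P. Millington, A. Pilaftsis and D. Teresi, arXiv:1504.07640.

[7] R. González Felipe, F. R. Joaquim and B. M. Nobre, hep-ph/0311029.

[8] K. Turzyński, hep-ph/0401219.

[9] Z.-z. Xing and Z.-h. Zhao, arXiv:2008.12090.

[10] Y. Shao and Z.-h. Zhao, arXiv:2606.15825 and arXiv:2609.35299.

[11] S. Antusch et al., arXiv:1710.03744.

[12] S. Sandner, P. Hernández, J. López-Pavón and N. Rius, arXiv:2305.14427.

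[13] M. Drewes, Y. Georis, C. Hagedorn and J. Klarić, arXiv:2203.08538.

[14] J. Ghiglieri and M. Laine, arXiv:1703.06087.

[15] J. Klarić, M. Shaposhnikov and I. Timiryasov, arXiv:2103.16545.

[16] H. Jukkala, K. Kainulainen and P. M. Rahkila, arXiv:2104.03998.

[17] S.-P. Li and A. Pilaftsis, arXiv:2601.15921 and arXiv:2604.06493.

[18] J. A. Casas and A. Ibarra, hep-ph/0103065.

[19] B. Yu and S. Zhou, arXiv:2009.12347.

[20] B. Garbrecht, F. Gautier and J. Klarić, arXiv:1406.4190.

[21] I. Esteban et al. (NuFit-6.0), arXiv:2410.05380.

[22] M. D'Onofrio, K. Rummukainen and A. Tranberg, arXiv:1404.3565.

[23] D. Bhandari and A. Sil, arXiv:2504.03837.

[24] L. Lopez-Honorez, T. Schwetz and J. Zupan, arXiv:1203.2064.

[25] V. Domcke, K. Kamada, K. Mukaida, K. Schmitz and M. Yamada, arXiv:2011.09347.
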